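# The Busemann–Petty problem in three dimensions via chords of planar convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gardner's theorem that the Busemann–Petty problem has an affirmative answer in $\mathbb E^3$. One decomposition into planar layers reduces the theorem to two elementary facts about chords. No smooth approximation, harmonic analysis, or Brunn–Minkowski inequality is needed.

The first problem in the list of Busemann and Petty [BP] concerns convex bodies in $\mathbb E^n$ that are *centered*, that is, symmetric about the origin. If two such bodies $K_1$ and $K_2$ satisfy
$$\lambda_{n-1}(K_1\cap u^\perp)\le\lambda_{n-1}(K_2\cap u^\perp)$$
for every unit vector $u$, must
$$\lambda_n(K_1)\le\lambda_n(K_2)\,?$$
(A convex body is a compact convex set with interior points. We write $u^\perp$ for the orthogonal complement of $u$ and $\lambda_k$ for $k$-dimensional Hausdorff measure.)

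Counterexamples were found by Larman and Rogers [LR] for $n\ge12$, by Ball [B] for $n\ge10$, by Giannopoulos [Gi] and Bourgain [Bo] for $n\ge7$, and by Papadimitrakis [P] and Gardner [G1] for $n\ge5$. Gardner announced the affirmative answer for $n=3$ in [G2] and proved it in [G3]. The negative answer for $n=4$ reported in [G2] was later corrected by Zhang [Z], who showed that this case too is affirmative. Gardner, Koldobsky, and Schlumprecht [GKS] treated all dimensions together by Fourier analysis, and Barthe, Fradelizi, and Maurey [BFM] gave an elementary derivation of their formulas. Recently Lin, Liu, and Xiong [LLX] settled the corresponding problem for sections of dimension two or three in $\mathbb E^n$, using Gardner's theorem for the two-dimensional sections.

Our purpose is to simplify the proof for $n=3$. Some notation will help in comparing it with the earlier ones. A *star body* is a set $L=\{cu: u\in S^{n-1},\ 0\le c\le\rho_L(u)\}$, where the *radial function* $\rho_L$ is continuous and nonnegative. Every centered convex body is a star body. The *spherical Radon transform* of a Borel function $g:S^{n-1}\to[0,\infty]$ is
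$$Rg(v)=\int_{S^{n-1}\cap v^\perp}g(u)\,du.$$
Integrals over spheres are taken with respect to Hausdorff measure, and $0\cdot\infty=0$. In polar coordinates,
$$\lambda_n(L)=\frac1n\int_{S^{n-1}}\rho_L^n,\qquad \lambda_{n-1}(L\cap u^\perp)=\frac1{n-1}R(\rho_L^{n-1})(u).\tag{1}$$
For Borel functions $f,g:S^{n-1}\to[0,\infty]$ we also have
$$\int_{S^{n-1}}f\,Rg=\int_{S^{n-1}}g\,Rf.\tag{2}$$
Indeed, each side integrates $g(u)f(v)$ against an $O(n)$-invariant measure on the orthonormal pairs $(u,v)$. The two measures have the same finite mass and $O(n)$ acts transitively, so they coincide.

Lutwak [L] discovered that the answer is affirmative whenever $\rho_{K_1}$ is the transform of a nonnegative continuous function, that is, whenever $K_1$ is the *intersection body* of a star body. For a smooth centered convex body $K$ in $\mathbb E^3$, the required function is known. Put
$$A_K(u,t)=\lambda_2\bigl(K\cap(u^\perp+tu)\bigr),\qquad g(u)=\int_0^\infty\frac{A_K(u,0)-A_K(u,t)}{t^2}\,dt.$$
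Then
$$A_K(u,t)\le A_K(u,0),\tag{3}$$
so that $g\ge0$, and
$$Rg=4\pi^2\rho_K.\tag{4}$$
Formula (4) is Gardner's [G3], in the form given in [GKS].

The proofs in [G3], [GKS], and [BFM] first reduce to smooth bodies by approximation, and then obtain (3) and (4) separately. Inequality (3) is taken from the Brunn–Minkowski theorem. Formula (4) comes from Funk's inversion formula in [G3], and from Fourier transforms of distributions in [GKS]. In [BFM] it comes from a power series expansion, followed by a second approximation and the interchange of a distribution with $R$. The computation in [BFM] is shorter for $n=4$. That route, however, still uses smoothing and the Brunn–Minkowski theorem, and it needs a further step to descend to $n=3$.

The closest predecessor of our proof is [BFM]. There too one fixes a direction $v$, expresses $A_K$ through the lengths of the chords parallel to $v$, averages around $v$, and changes scale. Our contribution is to split the chord-length function into its level sets *before* averaging. These sets are centered planar convex bodies. Each obviously satisfies the analogue of (3), and each contributes the same amount to $Rg(v)$. Thus (3) and (4) follow together. Since every integrand is nonnegative, Tonelli's theorem justifies all interchanges, and $K$ need not be smooth.

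The individual ingredients are classical. The level sets are slices of a Steiner symmetral, a familiar tool for proving inequalities such as (3); see also Anderson [A] for the use of symmetric convex level sets. Identity (7) below is a special case of Radon's planar inversion formula [R], and the opening step is Lutwak's argument. All of these steps are proved here.

**Theorem.** *Let $K_1$ be a centered convex body in $\mathbb E^3$, and let $K_2$ be a centered convex body or, more generally, any star body in $\mathbb E^3$. If*
$$\lambda_2(K_1\cap u^\perp)\le\lambda_2(K_2\cap u^\perp)$$
*for all $u\in S^2$, then $\lambda_3(K_1)\le\lambda_3(K_2)$, with equality only when $K_1=K_2$.*

*Proof.* It is enough to establish (3) and (4) for $K=K_1$, where $g$ is allowed to take the value $\infty$. To see this, write $\rho_i=\rho_{K_i}$. By (1), the hypothesis says that $R(\rho_1^2)\le R(\rho_2^2)$. Multiply by $g\ge0$, integrate, and apply (2) and (4). This gives the first inequality in
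$$\int_{S^2}\rho_1^3\le\int_{S^2}\rho_1\rho_2^2\le\frac13\int_{S^2}\rho_1^3+\frac23\int_{S^2}\rho_2^3,$$
and the second is the arithmetic-geometric mean inequality. Hence $\lambda_3(K_1)\le\lambda_3(K_2)$ by (1). If the volumes are equal, the second inequality is an equality, so $\rho_1=\rho_2$ by continuity.

We begin the proof of (3) and (4) in the plane. Let $D$ be a centered planar convex body, and for $u\in S^1$ let $\ell_D(u,t)$ be the length of $\{y\in D:y\cdot u=t\}$. If this chord has endpoints $p$ and $q$, then $D$ contains the points $\pm(p-q)/2$. They span a parallel segment of the same length through the origin, so
$$\ell_D(u,t)\le\ell_D(u,0).\tag{5}$$

Let $u'$ be $u$ turned counterclockwise through a right angle, so that $\ell_D(u,t)=\int_{\mathbb R}1_D(tu+ru')\,dr$. As $u$ goes around $S^1$, the point $tu+ru'$ goes uniformly around the circle of radius $\sqrt{t^2+r^2}$. Therefore, with $a_+=\max\{a,0\}$,
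$$\int_{S^1}\ell_D(u,t)\,du=\int_{S^1}\int_{\mathbb R}1_D\bigl(\sqrt{t^2+r^2}\,w\bigr)\,dr\,dw=2\int_{S^1}\bigl(\rho_D(w)^2-t^2\bigr)_+^{1/2}\,dw.\tag{6}$$
Subtract (6) from its value at $t=0$, divide by $t^2$, and integrate over $t>0$. The substitution $t=\rho_D(w)x$ then removes all dependence on $D$:
$$\begin{aligned}
\int_{S^1}\int_0^\infty\frac{\ell_D(u,0)-\ell_D(u,t)}{t^2}\,dt\,du
&=2\int_{S^1}\int_0^\infty\frac{\rho_D(w)-(\rho_D(w)^2-t^2)_+^{1/2}}{t^2}\,dt\,dw\\
&=4\pi\int_0^\infty\frac{1-(1-x^2)_+^{1/2}}{x^2}\,dx=2\pi^2.
\end{aligned}\tag{7}$$
(Integration by parts turns the last integral into $\int_0^1(1-x^2)^{-1/2}\,dx=\pi/2$.)

Now return to $K$ and fix $v\in S^2$. For $s>0$, let
$$D_s=\{y\in v^\perp:\lambda_1(K\cap(y+\mathbb Rv))\ge2s\}.$$
This is the orthogonal projection on $v^\perp$ of the compact, convex, centered set $(K+sv)\cap(K-sv)$. If $s<\rho_K(v)$, the latter set has the origin in its interior, so $D_s$ is a centered convex body in the plane $v^\perp$. If $s>\rho_K(v)$, it misses the origin and, being convex and centered, is empty. Consequently
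$$\lambda_1(K\cap(y+\mathbb Rv))=2\int_0^{\rho_K(v)}1_{D_s}(y)\,ds$$
for all $y\in v^\perp$. Given a unit vector $u\in v^\perp$, integrate this along the line $\{y\in v^\perp:y\cdot u=t\}$ to obtain
$$A_K(u,t)=2\int_0^{\rho_K(v)}\ell_{D_s}(u,t)\,ds.\tag{8}$$
The functions here are jointly Borel in their variables, being integrals of indicator functions of Borel sets.

Every $u\in S^2$ is orthogonal to some $v$, so (5) and (8) prove (3). Finally, (8), Tonelli's theorem, and (7) give
$$Rg(v)=2\int_0^{\rho_K(v)}\left(\int_{S^2\cap v^\perp}\int_0^\infty\frac{\ell_{D_s}(u,0)-\ell_{D_s}(u,t)}{t^2}\,dt\,du\right)ds=4\pi^2\rho_K(v),$$
which is (4). $\square$

*Remark.* The same layers also yield Zhang's theorem [Z]. Let $K=K_1$ and $K_2$ satisfy the hypothesis of the problem in $\mathbb E^4$, and define $A_K$ using $\lambda_3$. The sets $D_s$ are now three-dimensional, and (8) holds with $A_{D_s}$ in place of $\ell_{D_s}$. By (3) applied to each $D_s$,
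$$g_t(u)=\frac{A_K(u,0)-A_K(u,t)}{t^2}\ge0\qquad(t>0).$$
Averaging over rotations as in (6), with $r$ now ranging over a plane, gives $\int_{S^2}A_D(u,t)\,du=\pi\int_{S^2}(\rho_D(w)^2-t^2)_+\,dw$. Hence
$$Rg_t(v)=2\pi\int_0^{\rho_K(v)}\int_{S^3\cap v^\perp}\min\{1,\rho_{D_s}(w)^2/t^2\}\,dw\,ds,$$
which increases to $8\pi^2\rho_K(v)$ as $t$ decreases to $0$. By (1) and (2), $\int\rho_1^3\,Rg_t\le\int\rho_2^3\,Rg_t$. Monotone convergence and the arithmetic-geometric mean inequality now give
$$\int_{S^3}\rho_1^4\le\int_{S^3}\rho_1\rho_2^3\le\frac14\int_{S^3}\rho_1^4+\frac34\int_{S^3}\rho_2^4,$$
so $\lambda_4(K_1)\le\lambda_4(K_2)$.
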